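\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\E{\mathbb{E}}
\def\PP{\mathbb{P}} \def\QQ{\mathbb{Q}} \def\HHH{\mathbb{H}}
\def\HH{\mathcal{H}} \def\FF{\mathcal{F}} \def\DD{\mathcal{D}} \def\NN{\mathcal{N}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{The Minimax Power Envelope for Multiple Testing against\\
Local Inhomogeneity, and its Adaptive Attainment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two independent samples are drawn from densities $p$ and $q$ on $[0,1]^d$. We construct a multiple
test which reports regions where $p\ne q$ and controls the familywise error in finite samples. Its
power is studied against H\"older alternatives separated from the hypothesis in supremum norm. The
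exact separation constant was known to be attainable if the H\"older exponent is given, the
deviation lies in the interior, and the sample sizes are comparable. We remove all three
restrictions. Beyond the constant, we determine the limiting minimax power
$\alpha+(1-\alpha)\Phi(\tau)$ throughout the critical window and show that one test attains it for
all exponents and radii. For $d\ge3$ the constant for the whole cube is strictly larger than the
interior one. The regularity required of the unknown mixed density is identified, and the exact
constant is also found when this density is discontinuous. The proofs use that the multivariate
optimal recovery problem has a compactly supported solution for every exponent, which answers a
question of Rohde (2011).
\end{abstract}

\section{Introduction}

Let
\[
X_1,\dots,X_m\qquad\text{and}\qquad X_{m+1},\dots,X_n
\]
be independent iid samples with densities $p$ and $q$ on $[0,1]^d$, $d\ge1$. The task is to test
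$p=q$ and to report regions on which the two densities differ. Put
\[
\lambda:=\frac mn,\qquad N:=\frac{m(n-m)}n,\qquad h:=\lambda p+(1-\lambda)q,\qquad
\phi:=\frac{p-q}{\sqrt h},
\]
so that
\begin{equation}\label{eq:param}
p=h+(1-\lambda)\phi\sqrt h,\qquad q=h-\lambda\phi\sqrt h .
\end{equation}
This parametrization is due to Rohde (2011). The hypothesis becomes $\phi=0$, and $h$ is a nuisance
parameter. Under the alternative, $\phi$ belongs to a H\"older ball with exponent $\beta$ and radius
$L$, and its supremum norm on a rectangle $J$ is at least $\rho$.

The exact asymptotic separation constant for supremum norm testing in univariate white noise was
found by Lepski and Tsybakov (2000). D\"umbgen and Spokoiny (2001) attained it without knowledge of
$L$. For the two-sample problem, Rohde (2011, Theorems 3 and 4) determined the constant in every
dimension and attained it with randomized nearest-neighbor statistics. Her upper bound assumes that
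$\beta$ is known, that $J\subset(0,1)^d$, that $\lambda$ stays away from $0$ and $1$, and that the
mixed densities are equicontinuous and bounded away from zero. She outlines an approach to unknown
$\beta\le1$. Sharp adaptation to $\beta>1$ is left open, as is the question whether the optimal
kernel has compact support. Later sharp results include Datta and Sen (2021) for multivariate white
noise and Brutsche and Riepl (2026) for volatility. In both, the constant is attained for known
$\beta$ and away from the boundary, and the separation is resolved up to a factor $1\pm\eps_n$ with
$\eps_n\sqrt{\log n}\to\infty$. Permutation tests which are rate-optimal for integral norms are
studied by Kim, Balakrishnan and Wasserman (2022).

We assume only $N\to\infty$ about the sample sizes and allow $J$ to meet the boundary. The main
result (Theorems \ref{thm:lower} and \ref{thm:upper}) describes the remaining window of relative
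width $(\log N)^{-1/2}$. There are explicit separations $\rho_N(\tau)$, $\tau\in\R$, at which the
minimax power converges to $\alpha+(1-\alpha)\Phi(\tau)$, where $\Phi$ is the standard normal
distribution function. A single test, which uses none of $\beta,L,J,h,\tau$, attains this limit. The
result requires that $\log h$ has modulus of continuity $o((\log1/\delta)^{-1/4})$, and this
condition is sharp (Theorem \ref{thm:necessary}). For an arbitrary modulus, including one which
permits jumps everywhere, the same test attains the exact separation constant
(Theorem \ref{thm:rough}).

Several ingredients have precedents. Limits of the form $\alpha+(1-\alpha)\Phi(\cdot)$, and the
truncation of likelihood ratios which leads to them, are familiar from Gaussian sequence models; see
Ingster and Suslina (2003). Weighted Bonferroni calibration of scan statistics is discussed by
Walther and Perry (2022). The link between optimal kernels and optimal recovery goes back to Donoho
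(1994), and compact support in dimension one is due to Leonov (1997). Our tail bound uses the
decoupling inequality of Rohde (2011).

Section \ref{sec:test} introduces the test and states its finite sample validity. Section
\ref{sec:power} contains the results on optimal recovery and on asymptotic power. Auxiliary results
and all proofs are collected in Section \ref{sec:proofs}.

\section{Combining standardized cell counts}\label{sec:test}

Write $\PP,\QQ,\HHH$ for the laws with densities $p,q,h$, and $\hat\PP,\hat\QQ,\hat\HHH$ for the
empirical measures of the first, the second and the pooled sample. The Euclidean norm is $|\cdot|$.
Let $\ell$ be the largest integer strictly smaller than $\beta>0$. For convex $G\subset\R^d$, the
class $\HH(\beta,L;G)$ consists of the $\ell$ times continuously differentiable functions $f$ on $G$
with
\[
|f(x)-P_yf(x)|\le L|x-y|^\beta\qquad(x,y\in G),
\]
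where $P_yf$ is the Taylor polynomial of order $\ell$ at $y$.

\subsection{Local statistics}

For $\sigma\in\{-1,0,1\}^d$ let $\Omega_\sigma:=\{x\in\R^d:\sigma_lx_l\ge0\text{ for all }l\}$. If
$\sigma$ has $k$ nonzero entries, this is the tangent cone of the cube at a face of codimension $k$.
The optimal recovery problem
\begin{equation}\label{eq:recovery}
\text{minimize }\|\gamma\|_2\text{ over all }\gamma\in\HH(\beta,1;\Omega_\sigma)
\text{ with }\gamma(0)\ge1
\end{equation}
has a unique solution $\gamma_{\beta,\sigma}$, which is bounded (Section \ref{sec:aux}). We extend
it by zero and put $V_k=V_k(\beta):=\|\gamma_{\beta,\sigma}\|_2^2$.

Fix an enumeration $g_1,g_2,\dots$ of the nonzero finite rational linear combinations of indicators
of dyadic cubes in $\R^d$. For $j\ge1$ let $K_j:=\lceil\exp(j^{1/3})\rceil$. With $K=K_j$, the
dictionary $\Psi_j$ consists of $g_1,\dots,g_K$ and of the functions
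\[
\gamma_{b,\sigma}1_{[-R,R]^d},\qquad b\in\{1/K,2/K,\dots,K\},\quad R\in\{1,\dots,K\},\quad
\sigma\in\{-1,0,1\}^d .
\]
The \emph{cells} of level $j$ are the dyadic cubes of side $s=2^{-j}$ which partition $[0,1]^d$. For
a cell $I$ define
\[
Z_I:=\sqrt N\,\frac{\hat\PP(I)-\hat\QQ(I)}{\sqrt{\hat\HHH(I)+1/N}} .
\]
A local statistic is indexed by $\nu=(j,i,t,\psi)$, where $2\le2^j\le n$, $i\in\{1,\dots,2K_j\}$,
$t\in s\Z^d\cap[0,1]^d$ and $\psi\in\Psi_j$. With bandwidth $u:=is$ it is
\[
T_\nu:=\sum_Iw_IZ_I,\qquad
w_I:=\frac{(su)^{-d/2}}{\|\psi\|_2}\int_I\psi\Big(\frac{x-t}u\Big)dx ,
\]
the sum running over the cells of level $j$. Bessel's inequality gives $\sum_Iw_I^2\le1$. Let
$S_\nu$ be the union of the cells with $w_I\ne0$. Standardizing each cell separately makes the loss
caused by variation of $h$ quadratic in its oscillation.

\subsection{Adjustment for multiple testing}

Assign to $\nu$ the weight $\pi_\nu$ given by
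\[
\pi_\nu^{-1}:=4j^2K_j\,(\#\Psi_j)\,(2j+2)^d\prod_{l=1}^d\big(1+2^j\min(t_l,1-t_l)\big).
\]
Since $\sum_{z=0}^{2^j}(1+\min(z,2^j-z))^{-1}\le2j+2$, we have $\sum_\nu\pi_\nu\le1$. The product
makes the correction smaller near faces of the cube, where there are fewer locations to search. For
$\alpha\in(0,1)$ put $\Gamma_\nu:=\log(2/(\alpha\pi_\nu))$ and
\[
z_\nu:=\Big(1-\frac1{2\sqrt N}\Big)^{-1}
\Big(\sqrt{2\Gamma_\nu}+\frac23\,\Gamma_\nu\max_I|w_I|\Big).
\]

\subsection{The multiple test}

The procedure reports the family of regions
\[
\DD_\alpha:=\{S_\nu:\ |T_\nu|>z_\nu\}.
\]

\begin{Theorem}[Familywise error]\label{thm:level}
For all $0<m<n$ and all distributions $\PP,\QQ$ on $[0,1]^d$, the probability that $\DD_\alpha$
contains a set on which $\PP$ and $\QQ$ coincide is at most $\alpha$.
\end{Theorem}

In particular $1\{\DD_\alpha\ne\emptyset\}$ is a level-$\alpha$ test of $p=q$. It may be
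conservative. To exhaust the level, put $\alpha':=\alpha/\log(e+N)$ and define the randomized
level-$\alpha$ test
\[
\Delta^*_{n,\alpha}:=\begin{cases}1&\text{if }\DD_{\alpha'}\ne\emptyset,\\
\alpha-\alpha'&\text{otherwise.}\end{cases}
\]

\section{Asymptotic power}\label{sec:power}

All limits are taken along a sequence $m=m_n$ with $N\to\infty$, that is,
$\min(m,n-m)\to\infty$. Fix $\beta,L>0$ and a nondegenerate compact axis-parallel rectangle
$J\subset[0,1]^d$. Let $\FF_h(\rho)$ be the set of pairs of densities $(p,q)$ with mixed density $h$
such that $\phi\in\HH(\beta,L;[0,1]^d)$ and $\sup_J|\phi|\ge\rho$.

\subsection{Optimal recovery and the boundary}

\begin{Theorem}[Compact support]\label{thm:support}
For all $d\ge1$, $\beta>0$ and $\sigma$, the solution $\gamma_{\beta,\sigma}$ of
\eqref{eq:recovery} has compact support.
\end{Theorem}

The case $\sigma=0$, $d\ge2$, $\beta>1$ is the question raised in Section 3.1 of Rohde (2011).

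Let $k_J$ be the number of coordinates in which the side of $J$ contains $0$ or $1$, and put
$k^*:=\min(k_J,d-1)$. Define
\[
\rho_N:=\Big(\frac{\log N}N\Big)^{\frac\beta{2\beta+d}},\qquad
c_k:=\Big(\frac{2(d-k)L^{d/\beta}}{(2\beta+d)V_k}\Big)^{\frac\beta{2\beta+d}},\qquad
c_J:=\max_{0\le k\le k^*}c_k ,
\]
and, for $\tau\in\R$,
\[
\rho_N(\tau):=\rho_N\max_{0\le k\le k^*}c_k
\bigg(1+\frac{\sqrt2\,\beta\,\tau}{\sqrt{(2\beta+d)(d-k)\log N}}\bigg).
\]

\paragraph{\sc Remark} If $J\subset(0,1)^d$, then $c_J=c_0$ is the constant of Rohde (2011). By
uniqueness $\gamma_{\beta,0}$ is even in every coordinate, and restricting it to $\Omega_\sigma$
gives $V_k\le2^{-k}V_0$. For $\beta\le1$ equality holds, because then
$\gamma_{\beta,\sigma}(x)=(1-|x|^\beta)_+$ on $\Omega_\sigma$. Since $\max_k2^k(d-k)=2^{d-1}$,
\[
c_{[0,1]^d}\ \ge\ (2^{d-1}/d)^{\beta/(2\beta+d)}\,c_0 ,
\]
with equality for $\beta\le1$. By the lower bound below, no choice of boundary kernels can extend
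the interior constant to the whole cube when $d\ge3$.

\subsection{The power envelope and its adaptive attainment}

In the lower bound the test may depend on all parameters, including the mixed density.

\begin{Theorem}[Minimax lower bound]\label{thm:lower}
Let $(h_n)$ be densities which are uniformly bounded and bounded away from zero, and let
$\tau\in\R$. For all tests $\Delta_n$ with $\E_{(h_n,h_n)}\Delta_n\le\alpha$,
\[
\limsup_{n\to\infty}\ \inf_{(p,q)\in\FF_{h_n}(\rho_N(\tau))}\E_{(p,q)}\Delta_n
\ \le\ \alpha+(1-\alpha)\Phi(\tau).
\]
\end{Theorem}

For a nondecreasing function $\omega:(0,\sqrt d\,]\to[0,\infty)$, let $\NN(\omega)$ be the set of
positive densities $h$ on $[0,1]^d$ with
\[
|\log h(x)-\log h(y)|\le\omega(|x-y|)\qquad(x\ne y),
\]
and put $\FF_\omega(\rho):=\bigcup_{h\in\NN(\omega)}\FF_h(\rho)$. Every $h\in\NN(\omega)$ satisfies
$|\log h|\le\omega(\sqrt d)$. A family of densities is equicontinuous and bounded away from zero if
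and only if it lies in some $\NN(\omega)$ with $\omega(0+)=0$.

\begin{Theorem}[Adaptive attainment of the envelope]\label{thm:upper}
Suppose that
\begin{equation}\label{eq:modulus}
\omega(\delta)^4\log(1/\delta)\to0\qquad\text{as }\delta\searrow0 .
\end{equation}
Then for all $\beta,L>0$, all $J$ and all $\tau\in\R$,
\[
\lim_{n\to\infty}\ \inf_{(p,q)\in\FF_\omega(\rho_N(\tau))}\E_{(p,q)}\Delta^*_{n,\alpha}
\ =\ \alpha+(1-\alpha)\Phi(\tau).
\]
Moreover, if $\log(1/\alpha_n)=o(\sqrt{\log N})$, then $\Pr(\DD_{\alpha_n}\ne\emptyset)\ge
\Phi(\tau)-o(1)$ uniformly over $\FF_\omega(\rho_N(\tau))$.
\end{Theorem}

Thus ignorance of $\beta$, $L$, $J$ and $h$ costs nothing in limiting power. The reason is that
multiplying the number of local hypotheses by $\exp(o(\sqrt{\log N}))$ changes the relevant critical
values by $o(1)$, and a dictionary of this size approximates every optimal kernel well enough. For
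unbalanced samples the logarithm in the rate is $\log N$ and not $\log n$.

\paragraph{{\sc Remark} \rm(Spatial adaptivity)} For any prescribed $x_0\in J$ with
$|\phi(x_0)|\ge\rho_N(\tau)$, the proof exhibits a region within distance
$O(\rho_N^{1/\beta}\log N)$ of $x_0$ which is reported with probability at least $\Phi(\tau)-o(1)$.
It uses the smoothness of $\phi$, the modulus of $\log h$ and the bound on $|\log h|$ only on a
rectangular neighborhood of $J$ in the cube. Hence $\beta$ and $L$ may differ from one part of the
cube to another.

\subsection{The regularity of the mixed density}

One would like to drop all assumptions on $h$. The next two theorems show that this is impossible
and quantify the loss. Here a level-$\alpha$ test is one with $\E_{(p,p)}\Delta_n\le\alpha$ for all
$p$. It may depend on $\beta,L,J$ and $\omega$.

\begin{Theorem}[Exact constant for an arbitrary modulus]\label{thm:rough}
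Let $\omega$ be arbitrary, let $\delta\in(0,1)$, and put
\[
c_{J,\omega}:=c_J\,\big(\cosh(\omega(0+)/4)\big)^{2\beta/(2\beta+d)} .
\]
\begin{itemize}
\item[(i)] The power of $\Delta^*_{n,\alpha}$, and that of $1\{\DD_\alpha\ne\emptyset\}$, tends to
one uniformly over $\FF_\omega((1+\delta)c_{J,\omega}\rho_N)$.
\item[(ii)] For all level-$\alpha$ tests $\Delta_n$,
\[
\limsup_{n\to\infty}\ \inf_{(p,q)\in\FF_\omega((1-\delta)c_{J,\omega}\rho_N)}
\E_{(p,q)}\Delta_n\ \le\ \alpha .
\]
\end{itemize}
\end{Theorem}

For $\omega(0+)=0$, part (i) gives the conclusion of Theorem 4 in Rohde (2011) under her assumption
on $h$, with one test for all $\beta$, for every $J$ and for every ratio of sample sizes. Letting
$\omega(0+)\to\infty$ in (ii) shows that no finite constant is valid for all $h$.

\begin{Theorem}[Sharpness of the modulus condition]\label{thm:necessary}
Let $\omega$ be concave and violate \eqref{eq:modulus}, and let $\log n=O(\log N)$. Then for every
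$\tau\in\R$ and all level-$\alpha$ tests $\Delta_n$,
\[
\liminf_{n\to\infty}\ \inf_{(p,q)\in\FF_\omega(\rho_N(\tau))}\E_{(p,q)}\Delta_n
\ <\ \alpha+(1-\alpha)\Phi(\tau).
\]
\end{Theorem}

When \eqref{eq:modulus} fails we determine the separation constant but not the limiting power
function. Mixed densities which vanish on $J$ are not treated.

\section{Proofs and auxiliary results}\label{sec:proofs}

The letters $c,C$ denote positive constants which may change from line to line, $\kappa$ is a
multi-index, and $\langle\cdot,\cdot\rangle$ is the $L_2$ inner product.

\subsection{Results on optimal recovery}\label{sec:aux}

Let $G$ be an axis-parallel cube of side $v$, let $y\in G$ and $f\in\HH(\beta,L;G)$. The mean of
$|P_yf|$ over $G$ is at most $v^{-d}\int_G|f|+L(\sqrt d\,v)^\beta$. All norms on the polynomials of
degree at most $\ell$ are equivalent, so
\begin{equation}\label{eq:interp}
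v^{|\kappa|}|\partial^\kappa f(y)|\le C\Big(v^{-d}\int_G|f|+Lv^\beta\Big),\qquad|\kappa|\le\ell,
\end{equation}
with $C$ depending only on $d$ and $\ell$. In particular, on a rectangle with all sides at least
one,
\begin{equation}\label{eq:osc}
|f(x)-f(y)|\le C(\|f\|_\infty+L)\,|x-y|^{\beta\wedge1}.
\end{equation}
Applying \eqref{eq:interp} to $f-P_{y'}f$ shows that the derivatives of order $\ell$ are H\"older
continuous with constant $CL$. A minimizing sequence for \eqref{eq:recovery} therefore has a
subsequence which converges locally uniformly with its derivatives up to order $\ell$. By Fatou's
lemma the limit is a solution. It is unique by strict convexity, and its derivatives up to order
$\ell$ are bounded by \eqref{eq:interp}.

In this subsection we fix $\sigma$ and write $\Omega$, $\gamma_\beta$ and $V(\beta)$. If
$f\in\HH(\beta,L;\Omega)$, $f(0)>0$ and $v=(f(0)/L)^{1/\beta}$, then $f(v\,\cdot)/f(0)$ is feasible
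in \eqref{eq:recovery}. Hence
\begin{equation}\label{eq:scaling}
\|f\|_2^2\ \ge\ V(\beta)\,f(0)^{2+d/\beta}L^{-d/\beta}.
\end{equation}
In particular $\gamma_\beta(0)=1$.

\paragraph{\sc Proof of Theorem \ref{thm:support}}
Write $f=\gamma_\beta$. We shrink $f$ slightly near the origin and halve it far away, without
leaving the H\"older ball. Minimality then bounds the tail of $f$, and the bound can be iterated.
Define the local scale
\[
\varsigma(y):=\max_{|\kappa|\le\ell}|\partial^\kappa f(y)|^{1/(\beta-|\kappa|)} .
\]
Apply \eqref{eq:interp} and the Cauchy--Schwarz inequality on a cube in $\Omega$ with corner $y$
whose side is a small fixed multiple of $v$. This gives $c'>0$ such that, for all $y\in\Omega$ and
$v>0$,
\begin{equation}\label{eq:small}
\int_{|x-y|\le\sqrt d\,v}f(x)^2dx\le c'v^{2\beta+d}\quad\Longrightarrow\quad\varsigma(y)\le v/2 .
\end{equation}
Thus $\varsigma$ is bounded and vanishes at infinity.

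\medskip\noindent{\sc I. (A multiplier)} Given $U\ge0$, $v>0$, $\Theta\ge1$ and $\eps\in(0,1/4)$,
there is a smooth function $\eta:\R^d\to[\eps,1/2]$ with
\begin{gather*}
\eta(x)=\eps\ \text{ for }|x|\le U+\Theta v,\qquad
\eta(x)=1/2\ \text{ for }|x|\ge U':=U+\Theta v\big(3+\log(1/\eps)\big),\\
|\partial^\kappa\eta|\le C(\Theta v)^{-|\kappa|}\eta\qquad(1\le|\kappa|\le\ell+1),
\end{gather*}
where $C$ depends only on $d$ and $\ell$. To construct it, let $\log\eta$ be a mollified piecewise
linear function of $(|x|-U)/(\Theta v)$ with slopes $0,1,0$. Put $g:=(1-\eta)f$. By Leibniz' rule
there is $C_1\ge1$, depending only on $d$ and $\ell$, such that
$|\partial^\kappa g(z)|\le C_1v^{\beta-|\kappa|}$ for $|\kappa|\le\ell$ whenever $\varsigma(z)\le v$.
Fix $\Lambda\ge1$ with $C_1\sum_{|\kappa|\le\ell}\Lambda^{|\kappa|-\beta}\le1/2$, and from now on take
\[
U=U(v):=\sup\big(\{0\}\cup\{|y|+\Lambda\varsigma(y):\ \varsigma(y)>v\}\big)<\infty .
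\]

\medskip\noindent{\sc II. (Feasibility)} We claim that $g\in\HH(\beta,1;\Omega)$ if
$\Theta\ge\Lambda$ is large enough, independently of $v$ and $\eps$. Let $x,y\in\Omega$ and
$D:=|x-y|$. If both points have norm at most $U+\Theta v$, then
$g(x)-P_yg(x)=(1-\eps)(f(x)-P_yf(x))$ and there is nothing to prove. So let one of them have norm
larger than $U+\Theta v$.

Suppose first that $D\ge\Lambda v$. For each $z\in\{x,y\}$ there is $v_z\le D/\Lambda$ with
$|\partial^\kappa g(z)|\le C_1v_z^{\beta-|\kappa|}$ for $|\kappa|\le\ell$. Indeed, if
$\varsigma(z)\le v$ we take $v_z=v$. Otherwise $|z|+\Lambda\varsigma(z)\le U$, so $\eta$ is constant
near $z$ and $D\ge\Lambda\varsigma(z)$, and we take $v_z=\varsigma(z)$. By the choice of $\Lambda$,
both $|g(x)|$ and $|P_yg(x)|$ are at most $D^\beta/2$.

Suppose now that $D<\Lambda v$. Then $|y|>U$, so $\varsigma(y)\le v$. Put $F:=P_yf$ and
$\xi:=\eta-\eta(y)$. On the segment from $y$ to $x$ we have $\eta\le C\eta(y)$, and therefore
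\[
|\partial^\kappa\xi|\le C\Theta^{-1}v^{-|\kappa|}\eta(y),\qquad
|\partial^\kappa F|\le Cv^{\beta-|\kappa|}\qquad(0\le|\kappa|\le\ell+1),
\]
with $C$ depending only on $d$, $\ell$ and $\Lambda$. Since $g=(1-\eta)(f-F)+(1-\eta(y))F-\xi F$,
\[
g(x)-P_yg(x)=(1-\eta(x))\big(f(x)-F(x)\big)-\big[(\xi F)(x)-P_y(\xi F)(x)\big].
\]
By Taylor's formula the bracket is at most
$C\Theta^{-1}\eta(y)v^{\beta-\ell-1}D^{\ell+1}\le C\Theta^{-1}\eta(y)D^\beta$ in absolute value.
Hence $|g(x)-P_yg(x)|\le(1-\eta(y)+C\Theta^{-1}\eta(y))D^\beta$, which is at most $D^\beta$ for large
$\Theta$. This proves the claim. Fix such a $\Theta$.

\medskip\noindent{\sc III. (Iteration)} Since $g(0)=1-\eps$, inequality \eqref{eq:scaling} gives
\[
V(\beta)(1-\eps)^{2+d/\beta}\le\|g\|_2^2\le V(\beta)-\frac34\int_{|x|\ge U'}f^2 ,
\]
so $\int_{|x|\ge U'}f^2\le C\eps$. Take $\eps=v^{2\beta+d+1}$. For all small $v$, \eqref{eq:small}
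yields $\varsigma(y)\le v/2$ whenever $|y|\ge U'+\sqrt d\,v$. A point with $\varsigma(y)>v/2$ thus
has either $\varsigma(y)>v$, or $|y|+\Lambda\varsigma(y)\le U'+(\sqrt d+\Lambda)v$. Consequently
\[
U(v/2)\le U(v)+Cv\log(1/v)
\]
for all small $v$. Summing over successive halvings shows that $U(0+)<\infty$. Every $y$ with
$f(y)\ne0$ satisfies $|y|\le U(0+)$.\hfill$\square$

\medskip
Part (i) of the next lemma is the usual duality of optimal recovery. Part (ii) localizes it.

\begin{lemma}\label{lem:dual}
The inequality
\begin{equation}\label{eq:dual}
\langle f,\gamma_\beta\rangle\ \ge\
V(\beta)\Big[\Big(1+\frac d{2\beta}\Big)f(0)-\frac d{2\beta}L\Big]
\end{equation}
holds (i) for all square integrable $f\in\HH(\beta,L;\Omega)$, and (ii) for all
$f\in\HH(\beta,L;B_\sigma)$. Here $B_\sigma:=\Omega_\sigma\cap[-R,R]^d$, and $R$ is an integer
depending only on $d$ and $\beta$ such that $B_\sigma$ contains the support of $\gamma_\beta$.
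\end{lemma}

\paragraph{\sc Proof}
(i) For $\eps>0$ we have $\gamma_\beta+\eps f\in\HH(\beta,1+\eps L;\Omega)$. Apply
\eqref{eq:scaling} to this function. Both sides agree at $\eps=0$, and comparing right derivatives
gives \eqref{eq:dual}.

(ii) Let $\gamma_\beta$ be supported in $\{|x|<R_0\}$. Its derivatives are bounded and $\ell<\beta$,
so there is $R_1>R_0$ such that
\begin{equation}\label{eq:slack}
|\gamma_\beta(x)-P_y\gamma_\beta(x)|\le\tfrac12|x-y|^\beta
\end{equation}
whenever $|x-y|\ge R_1-R_0$. Then \eqref{eq:slack} holds whenever $\max(|x|,|y|)>R_1$, because its
left side vanishes if both norms are at least $R_0$. Choose an integer $R>R_1+1$, the same for all
$\sigma$, and a smooth $\chi$ which is supported in $(-R,R)^d$ and equals one on $\{|x|\le R_1+1\}$.
Extended by zero, $\chi f$ lies in $\HH(\beta,L';\Omega)$ for some finite $L'$. For close points this
follows from $\chi f=\chi(f-P_yf)+\chi P_yf$, and for distant points from the boundedness of the
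derivatives.

The Taylor remainder of $\gamma_\beta+\eps\chi f$ is at most $(1+\eps L)|x-y|^\beta$ if
$|x|,|y|\le R_1$, and at most $(1/2+\eps L')|x-y|^\beta$ otherwise. So this function belongs to
$\HH(\beta,1+\eps L;\Omega)$ for small $\eps$, and we conclude as in (i).\hfill$\square$

\begin{lemma}\label{lem:cont}
If $\beta$ is not an integer, there are $c,C>0$ such that
$\|\gamma_b-\gamma_\beta\|_2\le C|b-\beta|^c$ for all $b$ close to $\beta$.
\end{lemma}

\paragraph{\sc Proof}
Fix $\zeta>0$ such that $\beta$, and all $b$ considered, lie in $[\ell+\zeta,\ell+1-\zeta]$.
Applying \eqref{eq:scaling} to a fixed smooth bump shows that $V(b)$ is bounded on this interval. By
\eqref{eq:interp}, the derivatives of $\gamma_b$ up to order $\ell$ are bounded uniformly in $b$.

Let $\{b_1,b_2\}=\{b,\beta\}$, in either order, and let $v:=|b-\beta|>0$ be small. Take a smooth
probability density $\chi$ with compact support in the interior of $\Omega$ and put
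\[
g(x):=\int\gamma_{b_1}(x+vz)\chi(z)\,dz,\qquad x\in\Omega .
\]
Then $\|g\|_2^2\le V(b_1)$, $g\in\HH(b_1,1;\Omega)$, and $\|g-\gamma_{b_1}\|_\infty\le Cv^c$ by
\eqref{eq:osc}. The derivatives of $g$ are $O(1)$ up to order $\ell$ and $O(1/v)$ at order $\ell+1$.
With $D=|x-y|$ we obtain
\[
|g(x)-P_yg(x)|\le\min\big\{Cv^{-1}D^{\ell+1},\ D^{b_1},\ C(1+D)^\ell\big\}.
\]
The first entry is at most $D^{b_2}$ for $D\le v^{2/\zeta}$, and the third is at most $D^{b_2}$ for
$D\ge1/v$. In between, $D^{b_1-b_2}\le v^{-2v/\zeta}\le1+C\sqrt v$. Hence
$g\in\HH(b_2,1+C\sqrt v;\Omega)$, and Lemma \ref{lem:dual}(i) gives
\[
0\le\|g-\gamma_{b_2}\|_2^2\le V(b_1)-V(b_2)+Cv^c .
\]
Using both orders we get $|V(b)-V(\beta)|\le Cv^c$, and then $\|g-\gamma_{b_2}\|_2^2\le Cv^c$. Now
take $b_1=\beta$. By Theorem \ref{thm:support}, $g-\gamma_\beta$ is supported in a fixed ball, so
also $\|g-\gamma_\beta\|_2\le Cv^c$.\hfill$\square$

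\subsection{A lower bound for mixtures}

\begin{proposition}\label{prop:mix}
Let the densities $h=h_n$ be uniformly bounded and bounded away from zero, and let $M=M_n\to\infty$
with $\log M=O(\log N)$. Let $b_1,\dots,b_M$ have disjoint supports, and let
$\phi_1,\dots,\phi_M$ satisfy $\int\phi_l\sqrt h=0$. Suppose that, uniformly in $l$,
\begin{gather*}
\|b_l\|_\infty+\|\phi_l\|_\infty=O(N^{-c}),\qquad N\|\phi_l-b_l\|_2^2\to0,\\
c\sqrt{\log M}\le\sqrt N\|b_l\|_2\le\sqrt{2\log M}+\tau+o(1).
\end{gather*}
Let $(p_l,q_l)$ be given by \eqref{eq:param} with $\phi=\phi_l$. If
$\E_{(h,h)}\Delta_n\le\alpha$, then
\[
\limsup_{n\to\infty}\frac1M\sum_{l=1}^M\E_{(p_l,q_l)}\Delta_n\le\alpha+(1-\alpha)\Phi(\tau).
\]
\end{proposition}

\paragraph{\sc Proof}
Let $\vartheta:=1+N^{-1/3}$, and observe independent Poisson processes with intensities
$\vartheta mp$ and $\vartheta(n-m)q$. By Chebyshev's inequality they have at least $m$ and $n-m$
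points with probability $1-o(1)$. In that case apply $\Delta_n$ to random ordered subsamples of these
sizes, and otherwise accept. The resulting test $\Delta$ has power $(1-o(1))\E_{(p,q)}\Delta_n$,
where the factor is at most one and does not depend on $(p,q)$.

Let $\Pi_0$ be the Poisson law for $(h,h)$. Let $\Pi_l$ be the Poisson law for the nonnegative, but
unnormalized, pair obtained from \eqref{eq:param} with $\phi=b_l$. The squared Hellinger distance of
two Poisson laws is at most the squared $L_2$ distance of the square roots of their intensities.
Since $m(1-\lambda)^2+(n-m)\lambda^2=N$, its value for $\Pi_l$ and the Poisson law of $(p_l,q_l)$ is
$O(N\|\phi_l-b_l\|_2^2)=o(1)$. So we may work with $\Pi_l$.

Regard the two processes as one process $\Xi$ on two copies of the cube, with intensity measure
$\mathfrak m$ under $\Pi_0$. Then
\[
\log L_l:=\log\frac{d\Pi_l}{d\Pi_0}=\int\log(1+f_l)\,d\Xi-\int f_l\,d\mathfrak m ,
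\]
where $f_l$ equals $(1-\lambda)b_l/\sqrt h$ on the first copy and $-\lambda b_l/\sqrt h$ on the
second. The supports are disjoint, so the $L_l$ are independent under $\Pi_0$. Put
$e_l^2:=\int f_l^2d\mathfrak m=\vartheta N\|b_l\|_2^2=O(\log N)$. Under $\Pi_l$, the variable
$\log L_l$ has mean $e_l^2/2+o(1)$ and variance $e_l^2+o(1)$, and its higher cumulants are
$O(N^{-c}e_l^2)$. It is therefore asymptotically normal, uniformly in $l$. For
$A_l:=\{L_l\le M/\log M\}$ this gives
\[
\Pi_l(A_l)=\Phi\Big(\frac{\log M-\log\log M}{e_l}-\frac{e_l}2\Big)+o(1)\ \ge\ \Phi(-\tau)-o(1),
\]
because the argument of $\Phi$ decreases in $e_l$ and $e_l\le\sqrt{2\log M}+\tau+o(1)$. Under
$\Pi_0$, the average $\bar L:=M^{-1}\sum_lL_l1_{A_l}$ thus has mean at least $\Phi(-\tau)-o(1)$. By
independence its variance is at most $1/\log M$. Hence
\[
\frac1M\sum_l\int(1-\Delta)\,d\Pi_l\ \ge\ \int\bar L(1-\Delta)\,d\Pi_0
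\ \ge\ (1-\alpha)\Phi(-\tau)-o(1).\eqno\square
\]

\subsection{Proofs of the main results}

\paragraph{\sc Proof of Theorem \ref{thm:level}}
The statistic $T_\nu$ depends only on the counts of the two samples in the cells of $S_\nu$. If
$\PP$ and $\QQ$ coincide on $S_\nu$, these counts have the same law as under $(\PP,\PP)$. As
$\sum_\nu\pi_\nu\le1$, it suffices to prove $\Pr(|T_\nu|>z_\nu)\le\alpha\pi_\nu$ when $\PP=\QQ$.

Condition on the pooled sample, listed in random order. The vector $\xi$ of indicators of membership
in the first sample is then uniform on the $0$--$1$ vectors with $m$ ones. We have
$T_\nu=\sum_ia_i(\xi_i-\lambda)$, where $a_i=w_I/(N\hat\HHH(I)+1)^{1/2}$ if the $i$th point lies in
$I$. Thus
\[
\max_i|a_i|\le\max_I|w_I|,\qquad\lambda(1-\lambda)\sum_ia_i^2\le\sum_Iw_I^2\le1 .
\]
Centering the $a_i$ leaves $T_\nu$ unchanged, preserves the second bound and at most doubles the
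first. So assume $\sum_ia_i=0$.

Let $\xi_i'$ be iid Bernoulli$(\lambda)$ and $S:=\sum_i\xi_i'$. Proposition 7 of Rohde (2011) states
that for convex $f$ and $\sum_ia_i=0$,
\[
\E f\Big(\sum_ia_i\xi_i\Big)\le\E f\Big(\delta\sum_ia_i\xi_i'\Big),\qquad
\delta^{-1}:=\E\min\Big(\frac Sm,\frac{n-S}{n-m}\Big).
\]
Here $\delta^{-1}=1-\E|S-m|/(2N)\ge1-1/(2\sqrt N)$, since $\Var S=N$. Taking $f$ exponential,
Bernstein's bound for the moment generating function gives
\[
\log\E e^{xT_\nu/\delta}\le\frac{x^2/2}{1-|x|\bar w/3}\qquad(|x|<3/\bar w),\qquad
\bar w:=2\max_I|w_I| .
\]
Chernoff's method yields $\Pr(|T_\nu|>\delta(\sqrt{2\Gamma}+\bar w\Gamma/3))\le2e^{-\Gamma}$ for
$\Gamma>0$. Take $\Gamma=\Gamma_\nu$.\hfill$\square$

\medskip
In the remaining proofs $\rho$ is a separation of exact order $\rho_N$, and
\[
r:=(\rho/L)^{1/\beta},\qquad\mu_k:=\sqrt{NV_k}\,\rho\,r^{d/2},\qquad
\theta_k:=\Big(\frac{2(d-k)\log N}{2\beta+d}\Big)^{1/2}\qquad(0\le k\le d).
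\]
Then $\mu_k\asymp\sqrt{\log N}$ and $\log(1/r)=(2\beta+d)^{-1}\log N+O(\log\log N)$. For $k<d$,
\begin{equation}\label{eq:mu}
\mu_k=\theta_k\Big(\frac\rho{c_k\rho_N}\Big)^{1+d/(2\beta)} .
\end{equation}
A first order expansion of \eqref{eq:mu} shows that
\begin{equation}\label{eq:window}
\min_{k\le k^*}(\mu_k-\theta_k)\to\tau\qquad\text{if }\rho=\rho_N(\tau).
\end{equation}
We also write $a_0:=1/\cosh(\omega(0+)/4)$.

\paragraph{\sc Proof of Theorem \ref{thm:lower}}
Let $\rho=\rho_N(\tau)$. Passing to subsequences, assume that the minimum in \eqref{eq:window} is
attained at a fixed $k$. There is a face of the cube of codimension $k$ whose relative interior
contains a compact $(d-k)$-dimensional rectangle $J_0\subset J$. Let $\Omega_\sigma$ be the tangent
cone at this face. Put $\rho':=\rho(1+1/\log N)$ and $r':=(\rho'/L)^{1/\beta}$. Choose a grid
$t_1,\dots,t_M$ in $J_0$ with spacing $3Rr'$ and $M\asymp r^{-(d-k)}$, and define
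\begin{equation}\label{eq:bumps}
b_l(x):=\rho'\gamma_{\beta,\sigma}\Big(\frac{x-t_l}{r'}\Big),\qquad
\phi_l:=b_l-\frac{\int b_l\sqrt h}{\int\sqrt h}.
\end{equation}
For large $n$ the $b_l$ have disjoint supports in the cube. They belong to $\HH(\beta,L;[0,1]^d)$,
and so do the $\phi_l$. The subtracted constant is $O(\rho r^d)$. Hence $\phi_l(t_l)\ge\rho$ for
large $n$, so that $(p_l,q_l)\in\FF_h(\rho)$, and $N\|\phi_l-b_l\|_2^2=O(r^d\log N)\to0$. Finally
\[
\sqrt N\|b_l\|_2=\mu_k+o(1),\qquad\sqrt{2\log M}=\theta_k+o(1).
\]
Proposition \ref{prop:mix} and \eqref{eq:window} complete the proof.\hfill$\square$

\paragraph{\sc Proof of Theorems \ref{thm:upper} and \ref{thm:rough}(i)}
Let $\rho$ be the separation in the respective statement, and let
$\log(1/\alpha_n)=o(\sqrt{\log N})$. We bound $\Pr(\DD_{\alpha_n}\ne\emptyset)$ from below. All
estimates are uniform over $\FF_\omega(\rho)$. Since $\int|\phi|\sqrt h\le2$ and $|\log h|\le C$,
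inequality \eqref{eq:interp} gives $\|\phi\|_\infty\le C$. Hence $p,q\le Ch$.

\medskip\noindent{\sc I. (Scale and location)} Let $j$ be the least level with $2^jr\ge K_j$, and put
$K:=K_j$, $s:=2^{-j}$, $i:=\lfloor2^jr\rfloor$ and $u:=is$. For large $n$,
\[
K\le i<2K,\qquad1-1/K\le u/r\le1,\qquad\log K\asymp(\log N)^{1/3}.
\]
Therefore $K=N^{o(1)}$, $K^{-c}\log N\to0$ for every $c>0$, $Ns^d\ge N^c$ for some $c>0$, and
$2^j\le n$.

Fix a constant $A_0\ge1$ with $A_0a_0\min_{k\le d}\mu_k\ge4\theta_0$ for large $n$. Let $x_0\in J$
satisfy $|\phi(x_0)|\ge\rho$, and let $x^*$ maximize $|\phi(x)|e^{-|x-x_0|/r}$ over the cube. We
distinguish two cases.
\begin{itemize}
\item[(a)] If the maximum is at most $A_0\rho$, put $x_1:=x_0$ and $A:=1$.
\item[(b)] Otherwise put $x_1:=x^*$ and $A:=|\phi(x^*)|/\rho>A_0$.
\end{itemize}
In both cases $|x_1-x_0|\le Cr\log N$, and
\[
|\phi(x_1)|\ge A\rho,\qquad|\phi(x)|\le A_0A\rho\,e^{|x-x_1|/r}\quad\text{for all }x .
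\]
By symmetry assume $\phi(x_1)>0$. Let $t$ be a vertex of the cell containing $x_1$. Put
$\sigma_l:=1$ if $t_l<Ru$, $\sigma_l:=-1$ if $t_l>1-Ru$, and $\sigma_l:=0$ otherwise, with $R$ from
Lemma \ref{lem:dual}. Let $k$ be the number of nonzero entries of $\sigma$. In case (a) we have
$k\le k_J$ for large $n$.

The box $t+uB_\sigma$ lies in the cube and is, up to boundaries, a union of at most $(4RK)^d$ cells.
The function
\[
g(z):=\frac{\phi(t+uz)}{A\rho},\qquad z\in B_\sigma,
\]
belongs to $\HH(\beta,1;B_\sigma)$ and satisfies $\|g\|_\infty\le C$. Applying \eqref{eq:osc} after
rescaling by $r$ gives $g(0)\ge1-CK^{-c}$. With $\gamma:=\gamma_{\beta,\sigma}$, Lemma
\ref{lem:dual}(ii) now yields
\begin{equation}\label{eq:signal}
\|g\|_2\ \ge\ \langle g,\gamma\rangle/\|\gamma\|_2\ \ge\ \sqrt{V_k}-CK^{-c}.
\end{equation}
In Step IV we choose $\psi\in\Psi_j$, supported in $B_\sigma$, with
$\|\psi\|_\infty\le C\|\psi\|_2$. Put $\nu:=(j,i,t,\psi)$.

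\medskip\noindent{\sc II. (Critical value)} We have $\max_I|w_I|\le CK^{-d/2}$ and
$\#\Psi_j\le CK^3$. In $\pi_\nu^{-1}$, each of the $k$ coordinates with $\sigma_l\ne0$ contributes a
factor at most $1+2RK$, and each other coordinate a factor at most $2^j$. Hence
\[
2\Gamma_\nu\le2(d-k)\log(1/s)+O(\log K)+2\log(1/\alpha_n)=\theta_k^2+o(\sqrt{\log N}).
\]
It follows that
\begin{equation}\label{eq:crit}
z_\nu\le\theta_k+o(1)\ \text{ if }k<d,\qquad z_\nu=o(\sqrt{\log N})\ \text{ if }k=d .
\end{equation}

\medskip\noindent{\sc III. (Linearization)} Put
$Z_I^0:=\sqrt N(\hat\PP(I)-\hat\QQ(I))/\sqrt{\HHH(I)}$ and $T^0:=\sum_Iw_IZ_I^0$. The box has
$N^{o(1)}$ cells, each with $N\HHH(I)\ge N^c$ and $\Var\hat\HHH(I)\le\HHH(I)/N$. Chebyshev's
inequality and a union bound give
\[
\max_I\Big|\frac{\hat\HHH(I)+1/N}{\HHH(I)}-1\Big|=O_p(N^{-c}).
\]
Moreover $\Var Z_I^0\le C$, and $\sum_I(\E Z_I^0)^2\le N\int_{t+uB_\sigma}\phi^2\le CA^2\log N$. So
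$\sum_I(Z_I^0)^2=O_p(A^2N^{o(1)})$, and the Cauchy--Schwarz inequality gives $T_\nu-T^0=o_p(A)$.

We have $T^0=\sqrt N\int F\,d(\hat\PP-\hat\QQ)$ with $F:=\sum_Iw_I1_I/\sqrt{\HHH(I)}$. This function
satisfies $\int F^2h=\sum_Iw_I^2\le1$ and $\|F\|_\infty\le Cu^{-d/2}$. Thus
\[
\Var T^0=(1-\lambda)\Var_\PP F+\lambda\Var_\QQ F\le C,
\]
and $T^0$ is a sum of independent terms bounded by $C(Nu^d)^{-1/2}=o(1)$. In case (a), $p/h$ and
$q/h$ are $1+O(\rho)$ on the box, and the means of $F$ are $O(u^{d/2})$. So in that case
\begin{equation}\label{eq:var}
\Var T^0=\sum_Iw_I^2+o(1).
\end{equation}

\medskip\noindent{\sc IV. (Expectation and choice of kernel)} Define
$a(I):=\int_I\sqrt h\big/\sqrt{s^d\,\HHH(I)}\le1$. Let $y_-\le\sqrt h\le y_+$ on $I$, with
$y_+/y_-\le\exp(\omega(\sqrt d\,s)/2)$. Averaging $(\sqrt h-y_-)(y_+-\sqrt h)\ge0$ over $I$ and using
the inequality of the arithmetic and geometric means gives Kantorovich's bound
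\begin{equation}\label{eq:kant}
a(I)\ \ge\ \frac{2\sqrt{y_-y_+}}{y_-+y_+}\ \ge\ \frac1{\cosh(\omega(\sqrt d\,s)/4)} .
\end{equation}
By the mean value theorem, $\E Z_I^0=\sqrt{Ns^d}\,a(I)\phi(x_I)$ for some $x_I$ in the closure of
$I$. Write $a(z):=a(I)$ for $t+uz\in I$. By \eqref{eq:osc}, $g$ oscillates by at most $CK^{-c}$ on
each rescaled cell. Therefore
\begin{equation}\label{eq:mean}
\E T^0=\frac{A\mu_k}{\sqrt{V_k}}
\Big(\frac{\langle ag,\psi\rangle}{\|\psi\|_2}+O(K^{-c})\Big).
\end{equation}

For Theorem \ref{thm:upper} take $\psi:=\gamma_{b,\sigma}1_{[-R,R]^d}$ with
$b:=\lceil\beta K\rceil/K$. If $\beta$ is an integer, then $\psi=\gamma$. Otherwise
$\|\psi-\gamma\|_2\le CK^{-c}$ by Lemma \ref{lem:cont}, whose proof also shows that
$\|\psi\|_\infty\le C$. By \eqref{eq:kant} and \eqref{eq:modulus},
$1-a\le\omega(\sqrt d\,s)^2/32=o((\log N)^{-1/2})$. Now \eqref{eq:signal} and \eqref{eq:mean} give
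\begin{equation}\label{eq:mean1}
\E T^0\ge A(\mu_k-o(1)).
\end{equation}
Furthermore, $\|\psi\|_2^2\sum_Iw_I^2$ is the squared norm of the projection of $\psi$ onto the step
functions on the grid $i^{-1}\Z^d$. Since $i\to\infty$ and $\|\psi-\gamma\|_2\to0$, we have
$\sum_Iw_I^2\to1$.

For Theorem \ref{thm:rough}(i) fix $\eps>0$. By \eqref{eq:osc}, the possible functions $g$ form a
totally bounded subset of $L_2(B_\sigma)$. So there are finitely many $g_l$, supported in $B_\sigma$,
one of which satisfies $\|g_l-g\|_2\le\eps$. Take it as $\psi$; it lies in $\Psi_j$ for large $n$. By
\eqref{eq:kant},
\[
\langle ag,\psi\rangle\ge(a_0-o(1))\|g\|_2^2-\eps\|g\|_2,\qquad\|\psi\|_2\le\|g\|_2+\eps .
\]
If $\eps$ is small enough, \eqref{eq:signal} and \eqref{eq:mean} give, for large $n$,
\begin{equation}\label{eq:mean2}
\E T^0\ge A\,a_0\mu_k\,(1+\delta)^{-1/2}.
\end{equation}

\medskip\noindent{\sc V. (Conclusion)} By Step III, $T_\nu=\E T^0+O_p(1)+o_p(A)$. In case (b), either
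of \eqref{eq:mean1} and \eqref{eq:mean2} gives $\E T^0\ge2\theta_0A/A_0$, while
$z_\nu\le\theta_0+o(1)$. So $S_\nu$ is reported with probability tending to one. By \eqref{eq:crit}
the same is true in case (a) if $k=d$. There remains case (a) with $k\le k^*$.

In Theorem \ref{thm:rough}(i), \eqref{eq:mu} gives $a_0\mu_k\ge(1+\delta)\theta_k$. Thus
$\E T^0-z_\nu\to\infty$, and $\Pr(\DD_{\alpha_n}\ne\emptyset)\to1$. Take $\alpha_n=\alpha$ and
$\alpha_n=\alpha'$.

In Theorem \ref{thm:upper}, \eqref{eq:var} and the Berry--Esseen theorem show that $T^0-\E T^0$ is
asymptotically standard normal. By \eqref{eq:window}, \eqref{eq:crit} and \eqref{eq:mean1} we have
$\E T^0-z_\nu\ge\tau-o(1)$. Hence $\Pr(\DD_{\alpha_n}\ne\emptyset)\ge\Phi(\tau)-o(1)$. With
$\alpha_n=\alpha'$ it follows that $\E\Delta^*_{n,\alpha}\ge\alpha+(1-\alpha)\Phi(\tau)-o(1)$. The
reverse inequality for the infimum is Theorem \ref{thm:lower} with $h_n\equiv1$.\hfill$\square$

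\paragraph{\sc Proof of Theorem \ref{thm:rough}(ii)}
Put $\omega_0:=\omega(0+)$. Let $h^*$ be the $1$-periodic function which equals $e^{\omega_0/2}$ on a
subinterval of $[0,1)$ of length $1/(1+e^{\omega_0/2})$, and $e^{-\omega_0/2}$ on the rest. Then
$\int_0^1h^*=1$ and $\int_0^1\sqrt{h^*}=a_0$. For every integer $v\ge1$, the density
$h_v(x):=h^*(vx_1)$ belongs to $\NN(\omega)$.

Let $\rho:=(1-\delta)c_{J,\omega}\rho_N$ and choose $k\le k^*$ with $c_k=c_J$. Use the construction
\eqref{eq:bumps} with $h=h_v$. For large $n$ and all $v$, it yields pairs
$(p_{l,v},q_{l,v})\in\FF_\omega(\rho)$. Fix $n$ and let $v\to\infty$. Then $h_v\to1$ and
$\sqrt{h_v}\to a_0$ in the weak$^*$ sense. So $(p_{l,v},q_{l,v})$ converges in the weak$^*$ sense to
the pair $(\bar p_l,\bar q_l)$ given by \eqref{eq:param} with $h\equiv1$ and
$\phi=a_0(b_l-\int b_l)$. The joint densities of the $n$ observations are bounded in $v$, and their
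integrals over product sets converge. Hence
\[
\E_{(p_{l,v},q_{l,v})}\Delta_n\to\E_{(\bar p_l,\bar q_l)}\Delta_n ,
\]
and the infimum of the power over $\FF_\omega(\rho)$ is at most
$\min_l\E_{(\bar p_l,\bar q_l)}\Delta_n$. By \eqref{eq:mu}, $a_0\mu_k\le(1-\delta)\theta_k$.
Proposition \ref{prop:mix} thus applies with $h\equiv1$ and the bumps $a_0b_l$, for every
$\tau\in\R$. Let $\tau\to-\infty$.\hfill$\square$

\paragraph{\sc Proof of Theorem \ref{thm:necessary}}
Fix an integer $A$ with $A(\beta\wedge1)\ge3$ and put $\delta:=n^{-A}$. Since $\omega$ is monotone
and violates \eqref{eq:modulus}, there is a subsequence along which
$\omega(\delta)\ge c(\log n)^{-1/4}$. We work along it, with $\rho=\rho_N(\tau)$ and with $k$, $M$
and $b_l$ as in the proof of Theorem \ref{thm:lower}.

Partition $[0,1]^d$ into cubes $G$ of side $\delta$, and let $\xi=(\xi_G)$ be independent symmetric
signs. With $\chi(x):=\prod_{i=1}^d\sin(2\pi x_i/\delta)$ and $\eps:=c'(\log n)^{-1/4}$, define the
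density
\[
h_\xi(x):=1+\eps\,\xi_G\,\chi(x)\qquad(x\in G).
\]
As $\chi$ vanishes on the boundary of each $G$, we have
$|\log h_\xi(x)-\log h_\xi(y)|\le C\eps\min(1,|x-y|/\delta)$. By concavity of $\omega$, it follows
that $h_\xi\in\NN(\omega)$ if $c'$ is small. The construction \eqref{eq:bumps} with $h=h_\xi$ gives
pairs $(p_{l,\xi},q_{l,\xi})\in\FF_\omega(\rho)$.

Put $\bar a(x):=\E_\xi\sqrt{h_\xi(x)}$. Then
\[
\bar a^2=\tfrac12\big(1+\sqrt{1-\eps^2\chi^2}\big)\le1-\eps^2\chi^2/4 ,
\]
and $\int_G\sqrt{h_\xi}=\int_G\bar a$ by symmetry. By \eqref{eq:osc}, $b_l$ oscillates by $O(n^{-3})$
on each $G$. The constant subtracted in \eqref{eq:bumps} therefore equals $\bar b_l+O(n^{-3})$, where
$\bar b_l:=\int b_l\bar a/\int\bar a$ does not depend on $\xi$.

Let $(\bar p_l,\bar q_l)$ be given by \eqref{eq:param} with $h\equiv1$ and
$\phi=\bar a(b_l-\bar b_l)$. Consider the event that no two observations lie in the same $G$. On this
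event, by independence of the signs, the $\xi$-average of the joint densities under
$(p_{l,\xi},q_{l,\xi})$ is $1+O(n^{-2})$ times the joint density under $(\bar p_l,\bar q_l)$. Under
the latter law the event has probability $1-O(n^2\delta^d)=1-o(1)$. So the total variation distance
between the two laws tends to zero, uniformly in $l$. The infimum of the power over
$\FF_\omega(\rho)$ is thus at most $\min_l\E_{(\bar p_l,\bar q_l)}\Delta_n+o(1)$.

Finally, $\int\chi^2b_l^2=2^{-d}\|b_l\|_2^2+O(n^{-3})$ and $\|b_l\|_2^2\asymp(\log N)/N$. Hence
$\|\bar ab_l\|_2\le(1-c\eps^2)\|b_l\|_2$. Since $\log n=O(\log N)$, we have
$\eps^2\sqrt{\log N}\ge c$, and so there is $c''>0$ with
\[
\sqrt N\|\bar ab_l\|_2\le\sqrt{2\log M}+\tau-c''+o(1).
\]
Proposition \ref{prop:mix}, applied with $h\equiv1$ and the bumps $\bar ab_l$, bounds the limiting
power along the subsequence by $\alpha+(1-\alpha)\Phi(\tau-c'')$.\hfill$\square$

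\section*{References}
\begin{description}\small
\item[]{\sc Brutsche, J. and Riepl, L.} (2026). Sharp adaptive nonparametric testing for constant
volatility. arXiv:2604.25668.
\item[]{\sc Datta, P. and Sen, B.} (2021). Optimal inference with a multidimensional multiscale
statistic. {\sl Electron.\ J.\ Statist.\ \textbf{15}}; arXiv:1806.02194.
\item[]{\sc Donoho, D.} (1994). Statistical estimation and optimal recovery.
{\sl Ann.\ Statist.\ \textbf{22}}, 238--270.
\item[]{\sc D\"umbgen, L. and Spokoiny, V.G.} (2001). Multiscale testing of qualitative hypotheses.
{\sl Ann.\ Statist.\ \textbf{29}}, 124--152.
\item[]{\sc Ingster, Y.I. and Suslina, I.A.} (2003). {\sl Nonparametric Goodness-of-Fit Testing
under Gaussian Models.} Springer, New York.
\item[]{\sc Kim, I., Balakrishnan, S. and Wasserman, L.} (2022). Minimax optimality of permutation
tests. {\sl Ann.\ Statist.\ \textbf{50}}, 225--251.
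\item[]{\sc Leonov, S.L.} (1997). On the solution of an optimal recovery problem and its
applications in nonparametric regression. {\sl Math.\ Methods Statist.\ \textbf{6}}, 476--490.
\item[]{\sc Lepski, O. and Tsybakov, A.} (2000). Asymptotically exact nonparametric hypothesis
testing in sup-norm and at a fixed point. {\sl Probab.\ Theory Related Fields \textbf{117}}, 17--48.
\item[]{\sc Rohde, A.} (2011). Optimal calibration for multiple testing against local inhomogeneity
in higher dimension. {\sl Probab.\ Theory Related Fields \textbf{149}}, 515--559. Results are
numbered as in arXiv:0908.1498.
\item[]{\sc Walther, G. and Perry, A.} (2022). Calibrating the scan statistic: finite sample
performance versus asymptotics. {\sl J.\ R.\ Stat.\ Soc.\ B \textbf{84}}, 1608--1639.
\end{description}

\end{document}
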